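# The Bonk–Saksman space of the Sierpiński carpet and the Bourgain–Nguyen theorem for $p$-energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the Bonk–Saksman space of the Sierpiński carpet at the conformal dimension: it is the Sobolev space built from rescaled discrete energies. More generally, on a doubling space with a Poincaré inequality and a capacity upper bound of any walk dimension, the $p$-energy is comparable to both the supremum and the lower limit of Nguyen's threshold functional. The same holds for the weak-type mean oscillation functional. Energy measures may be singular. The lower bound comes from a version of the macroscopic Poincaré inequality of Hytönen and Korte in which a smaller amplitude replaces the smaller scale.

## 1. Introduction

### The problem

Bonk and Saksman [BS] attached a space $\dot A^s(Z)$ to each compact Ahlfors regular space $Z$ and each $s>1$. It is defined by a weak-$\ell^s$ condition on a hyperbolic filling of $Z$ (see §6). Modulo constants, it is the first weak $\ell^s$-cohomology of the filling.

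If $Z$ is $Q$-regular and supports a $Q$-Poincaré inequality for upper gradients, they proved that $\dot A^Q$ is the usual Sobolev space and that $\dot A^s$ is trivial for $s<Q$. They left open the relation of $\dot A^s$ to other Sobolev spaces for general $Z$.

The basic example outside their theorem is the Sierpiński carpet. It carries Sobolev spaces $\mathcal F_p$ obtained from rescaled discrete energies [Ki, MS, Mu]. Eriksson-Bique [EB, §1.1] notes that the connection between such energies and the function spaces of geometric group theory is unstudied. We solve the identification problem at the critical exponent, as a consequence of a general theorem on $p$-energies.

### Setting

Fix $1<p<\infty$ and $\beta>0$. Let $(X,d)$ be complete, and let $\mu$ be a doubling Radon measure that is positive and finite on balls. For a ball $B$ of radius $r$, write $w(B)=\mu(B)r^{-\beta}$, and let $f_B$ be the mean of $f$ on $B$.

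We use the *regular local $p$-Dirichlet spaces* of Eriksson-Bique and Murugan [EB, Definition 2.1]. Thus $\mathcal F\subset L^p(\mu)$ is a subspace, each $f\in\mathcal F$ has a finite Borel measure $\Gamma_f$ of total mass $\mathcal E(f)$, and the following hold.

- **(E1)** $\mathcal F$ is a Banach space under $(\|f\|_p^p+\mathcal E(f))^{1/p}$. The space $\mathcal F\cap C_c(X)$ is dense in $\mathcal F$ and uniformly dense in $C_c(X)$.
- **(E2)** $f\mapsto\Gamma_f(A)^{1/p}$ is a seminorm for each Borel set $A$.
- **(E3)** If $\Phi$ is $L$-Lipschitz and $\Phi(0)=0$, then $\Phi\circ f\in\mathcal F$ and $\Gamma_{\Phi\circ f}\le L^p\Gamma_f$.
- **(E4)** $\Gamma_f(O)=0$ if $f$ is a.e. constant on the open set $O$.
- **(E5)** If $f_n\to f$ in $L^p$ with bounded energies, then $f\in\mathcal F$ and $\Gamma_f(A)\le\liminf\Gamma_{f_n}(A)$ for each Borel set $A$.

Throughout, we assume two inequalities for all balls $B$ of radius $r$, with a fixed $\sigma\ge3$.

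- **(PI)** $\int_B|f-f_B|^p\,d\mu\le Cr^\beta\,\Gamma_f(\sigma B)$ for $f\in\mathcal F$.
- **(Cap)** Some continuous $\zeta\in\mathcal F$ equals $1$ on $B$, vanishes off $2B$, and satisfies $\mathcal E(\zeta)\le Cw(B)$.

Examples include Dirichlet forms with two-sided sub-Gaussian heat kernel bounds ($p=2$; see [EB, Theorem 1.1]), the standard carpet for every $p$ [MS], and all generalized Sierpiński carpets for every $p$ [Mu, §4].

Put $\Lambda=4\sigma$, and set $\mathcal E=\infty$ on $L^p\setminus\mathcal F$. Implicit constants depend only on the data above. Define
$$
dJ(x,y)=\frac{d\mu(x)\,d\mu(y)}{\mu(B(x,d(x,y)))\,d(x,y)^\beta},\qquad d\nu(x,t)=\frac{d\mu(x)\,dt}{t^{1+\beta}}.
$$
Let $m_f(x,t)$ be the mean of $|f-f_{B(x,t)}|$ on $B(x,t)$. Our two functionals are
$$
I_\delta(f)=\delta^pJ\{|f(x)-f(y)|>\delta\},\qquad W_\delta(f)=\delta^p\,\nu\{m_f>\delta\}.
$$

### Best previous results

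In $\mathbb R^n$, the characterization of $W^{1,p}$ by $I_\delta$ is due to Nguyen [N1] and, with a lower limit, to Bourgain and Nguyen [BN]. Nguyen [N2] proved an associated Poincaré inequality. The characterization by $W_\delta$ is due to Frank [Fr].

For upper-gradient energies, where $\beta=p$, extensions were obtained by Di Marino and Squassina [DS], Hytönen and Korte [HK], and Hytönen, Yang, Yuan and Zhao [HYYZ]. Dai, Hytönen, Yang, Yuan and Zhao [DHYYZ] proved nonlocal Poincaré inequalities and lower-limit bounds in that setting. The upper bounds in [DS, HK] use maximal functions of gradients and the Keith–Zhong theorem. These tools are unavailable when $\Gamma_f\perp\mu$, as happens on the carpet [Y].

For general $p$-energies, Baudoin, Pinamonti and Yang [BPY] extended the fixed-scale macroscopic Poincaré inequality of [HK]. They also proved a Brezis–Van Schaftingen–Yung characterization with an upper limit. It concerns the measure $\mu\times\mu$ and thresholds that shrink with the scale, and it does not cover $I_\delta$, $W_\delta$ or $\dot A^p$.

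### New results

**Theorem A.**

1. For $f\in\mathcal F$ and $\delta>0$, we have $I_\delta(f)+W_\delta(f)\lesssim\mathcal E(f)$.
2. Suppose $\delta_j\to0$, and $f_j\in L^1_{\rm loc}$ converge to $f\in L^p$ in measure on every ball. Then
$$\mathcal E(f)\lesssim\liminf_j I_{\delta_j}(f_j),\qquad \mathcal E(f)\lesssim\liminf_j W_{\delta_j}(f_j).$$

In particular, for every $f\in L^p$,
$$
\mathcal E(f)\asymp\sup_{\delta>0} I_\delta(f)\asymp\liminf_{\delta\to0}I_\delta(f)\asymp\sup_{\delta>0} W_\delta(f)\asymp\liminf_{\delta\to0}W_\delta(f).
$$

**Theorem B.** Suppose in addition that $X$ is compact and Ahlfors $\beta$-regular. Then $\dot A^p(X)=\mathcal F$ and $\|f\|_{\dot A^p}^p\asymp\mathcal E(f)$. For $1<s<p$, the space $\dot A^s(X)$ consists of constants.

On a generalized Sierpiński carpet, the walk dimension $\beta=\beta(p)$ equals the Hausdorff dimension when $p$ is the Ahlfors regular conformal dimension $Q>1$. This is the characterization of $Q$ as a critical exponent for discrete capacities [CP, Ki]; see also [MS, Mu]. Hence Theorem B gives the following.

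**Corollary.** For every generalized Sierpiński carpet $Z$, including the standard carpet and the Menger sponge,
$$\dot A^Q(Z)=\mathcal F_Q.$$
The space $\dot A^s(Z)$ contains nonconstant functions if and only if $s\ge Q$.

No attainment of the conformal dimension is assumed.

The lower bounds rest on an inequality for oscillations in measure, in the style of John and Strömberg. For measurable $f:X\to\mathbb R$, put
$$
\theta_f(B,s)=\frac{(\mu\times\mu)\{(x,y)\in B^2:|f(x)-f(y)|>s\}}{\mu(B)^2},\qquad
\omega_\eta(f,B)=\min\{s\ge0:\theta_f(B,s)\le\eta\}.
$$

**Theorem C (macroscopic Poincaré inequality in amplitude).** For each $\eta\in(0,1)$ there are $\varepsilon>0$ and $C_\eta$ such that, for all measurable $f$, all balls $B$ of radius $R$, and all $\delta>0$,
$$
\omega_\eta(f,B)^p\le C_\eta\,\delta^p\Big(1+\frac N{w(B)}\Big),
$$
where
$$
N=\nu\{(x,t)\in\Lambda B\times(0,\Lambda R):\ \omega_\varepsilon(f,B(x,t))>\delta\}.
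$$

### Method

The key idea of [HK] is to apply the Poincaré inequality to a discrete convolution of $f$, whose energy is controlled by oscillations at one scale. We apply it to a function assembled from discrete convolutions at all scales. The increments at scales of large oscillation telescope, so only oscillations of size $\delta$ enter the energy.

For the upper bound, (PI) controls each dyadic scale by $\mathcal E(f)$, and the difficulty is to sum over scales. We charge each scale to an increment of the bounded monotone function $\lambda\mapsto\inf_u\{\mathcal E(u)+\lambda\|f-u\|_p^p\}$.

Beyond standard facts, the proofs of Theorems A–C use two external results: Lemma 2 below, from [EB], and a maximal inequality from [BS], stated in §6.

## 2. Calculus

A *$t$-net* of a set is a maximal $t$-separated subset. The balls of radius $t$ centred at its points cover the set, and their dilates by any fixed factor have bounded overlap.

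Extend $\Gamma$ and $\mathcal E$ to $\widehat{\mathcal F}=\mathcal F+\mathbb R$ by $\Gamma_{f+c}=\Gamma_f$. We have $\widehat{\mathcal F}\cap L^p=\mathcal F$: if $\mu(X)<\infty$, then $X$ is bounded and $1\in\mathcal F$ by (Cap). Write $f^{[a,b]}=(f\vee a)\wedge b$.

When working with countably many functions, fix a finite measure $\mathfrak m$ with respect to which their energy measures are absolutely continuous. Set $|Df|=(d\Gamma_f/d\mathfrak m)^{1/p}$. Then, $\mathfrak m$-a.e.,
$$
|D(f+g)|,\ |D(f\vee g)|,\ |D(f\wedge g)|\ \le\ |Df|+|Dg|. \tag{1}
$$
For the sum, apply (E2) to the sets $\{|Df|\le a,\ |Dg|\le b,\ |D(f+g)|\ge c\}$, where $a,b,c$ are rational and $c>a+b$. The other two bounds follow from (E3) and $2(f\vee g)=f+g+|f-g|$.

By (1) and (E4), $|Df|=|Dg|$ on any open set where $f-g$ is constant. We call this *locality*.

If $f,g$ are bounded, with $|f|\le a$ and $|g|\le b$ on an open set, then on that set
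$$
|D(fg)|\le2\big(b|Df|+a|Dg|\big). \tag{2}
$$
To see this, scale to $a=b=1$ and use $4fg=(f+g)^2-(f-g)^2$, locality, and (E3) for $t\mapsto t^2\wedge4$.

Finally, (PI) implies
$$
\int_B|g|^p\,d\mu\lesssim r^\beta\Gamma_g(\sigma B)\quad\text{if } g=0 \text{ on at least half of } B. \tag{3}
$$

**Lemma 1.** Let $f,g\in\widehat{\mathcal F}$.

(a) $\mathcal E(f\vee g)+\mathcal E(f\wedge g)\le\mathcal E(f)+\mathcal E(g)$.

(b) If $(a_i)$ is strictly increasing, then at $\mathfrak m$-a.e. point at most two of the $|Df^{[a_i,a_{i+1}]}|$ are nonzero.

*Proof.* (a) Suppose first that $f,g$ are continuous and $(\Gamma_f+\Gamma_g)\{f=g\}=0$. Then equality holds, by locality on $\{f>g\}$ and $\{f<g\}$ and by (1) on $\{f=g\}$.

In general, take continuous $f_n,g_n$ with $f_n-f\to0$ and $g_n-g\to0$ in $\mathcal F$. The first case applies to $f_n$ and $g_n+t$ for all but countably many $t$. Choose such $t_n\to0$. The maxima and minima converge in $L^p$ modulo constants, so (E5) gives (a).

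(b) It suffices to show that $f^{[a,b]}$ and $f^{[c,e]}$ have mutually singular energy measures when $a<b<c<e$. Take $f_n$ as above and put
$$\kappa=(c-b)/4,\qquad g=f^{[c,e]}-c,\qquad h_n=(e-c)|f_n-f|/\kappa.$$
On the open set $\{f_n<c-\kappa\}$ we have $g=g\wedge h_n$. Hence
$$
\Gamma_g\{f_n<c-\kappa\}\le\mathcal E(g\wedge h_n)\le\mathcal E(g)+\mathcal E(h_n)-\mathcal E(g\vee h_n).
$$
Since $0\le g\vee h_n-g\le h_n$ and $h_n\to0$ in $\mathcal F$, this tends to zero by (E5). Symmetrically, $\Gamma_{f^{[a,b]}}\{f_n>b+\kappa\}\to0$. The two sets cover $X$, which proves singularity. ∎

**Lemma 2 (Whitney blending, Eriksson-Bique).** For each ball $B$ of radius $r$ and each $0\le g\in\widehat{\mathcal F}$, there is $h\in\mathcal F$ with $0\le h\le g$, $h=g$ on $B$, $h=0$ off $2B$, and
$$
\mathcal E(h)\lesssim\Gamma_g(\sigma B)+r^{-\beta}\int_{\sigma B}g^p\,d\mu.
$$

For $g\in\mathcal F$ of any sign, and without the constraint $0\le h\le g$, this is [EB, Lemma 1.6] with the second function equal to zero. It extends to $\widehat{\mathcal F}$ by locality, since (Cap) supplies a function equal to $1$ on $\sigma B$. Replacing $h$ by $(h\vee0)\wedge g$ gives the stated form.

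## 3. Continuity of the resolvent

This section adapts De Giorgi's method to our axioms. Related regularity results appear in [Y]. Cutoff functions with energy decay go back to Barlow and Bass and were studied by Anttila; see [EB, §1.2].

Let $f\in\mathcal F$ with $0\le f\le1$, and let $\lambda>0$. The functional
$$u\mapsto\mathcal E(u)+\lambda\|f-u\|_p^p$$
is convex, coercive and lower semicontinuous on $L^p$. It therefore has a minimizer $u=u_\lambda\in\mathcal F$. By truncation we may take $0\le u\le1$.

**Lemma 3.** Let $k\in[0,1]$, and let $g=(u-k)_+$ or $g=(k-u)_+$. For concentric balls $B_\rho=B(x,\rho)$ and all $\rho,s>0$,
$$
\Gamma_g(B_\rho)\le C_0\Big(s^{-\beta}\int_{B_{\rho+s}}g^p\,d\mu+\lambda\int_{B_{\rho+s}}g\,d\mu\Big).
$$
The last term can be omitted for $(u-k)_+$ if $f=0$ on $B_{\rho+s}$, and for $(k-u)_+$ if $f=1$ there.

*Proof.* We treat $g=(u-k)_+$. The other case is the same argument for $1-u$ and $1-f$.

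Put $a=\rho+s/2$ and $\tau=s/(4\sigma)$. Cover $B_a$ by balls $B^i$ of radius $\tau$ centred at a $\tau$-net of $B_a$. Apply Lemma 2 on each $B^i$ to obtain $h_i$, and set $h=\max_i h_i$. Then $0\le h\le g$, $h=g$ on $B_a$, and $h=0$ off $B_{a+2\tau}$.

The minimum of $u$ and $k+g-h$ is $u-h$, and their maximum is $k+g$. Lemma 1(a) gives
$$\mathcal E(u-h)+\mathcal E(g)\le\mathcal E(u)+\mathcal E(g-h).$$
Since $f$, $u$ and $u-h$ take values in $[0,1]$, minimality gives
$$\mathcal E(u)\le\mathcal E(u-h)+p\lambda\int h\,d\mu.$$
The last term is unnecessary if $f=0$ on $B_{\rho+s}$.

The measure $\Gamma_{g-h}$ vanishes on $B_a$ and equals $\Gamma_g$ off $B_{a+3\tau}$. With $A=B_{a+3\tau}\setminus B_a$, we obtain
$$\Gamma_g(B_\rho)\le\Gamma_{g-h}(A)+p\lambda\int h\,d\mu.$$
Now $|Dh|\le\sum_i|Dh_i|$, and $|Dh_i|=0$ off $3B^i$. If $3B^i$ meets $A$, then $\sigma B^i\subset B_{\rho+s}\setminus B_\rho$. Bounded overlap yields
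$$
\Gamma_g(B_\rho)\le C\,\Gamma_g(B_{\rho+s}\setminus B_\rho)+Cs^{-\beta}\int_{B_{\rho+s}}g^p\,d\mu+p\lambda\int_{B_{\rho+s}}g\,d\mu.
$$
Add $C\Gamma_g(B_\rho)$ to both sides and divide by $C+1$. The first term on the right becomes $\kappa\Gamma_g(B_{\rho+s})$, where $\kappa=C/(C+1)<1$. Choose $q<1$ with $\kappa q^{-\beta}<1$. Iterating with the increments $(1-q)q^js$ in place of $s$ proves the lemma. ∎

Let $B=B(x,R)$, and let $v\in\widehat{\mathcal F}$ satisfy $v\le1$ on $\Lambda B$. Consider the condition
$$
\Gamma_{(v-k)_+}(B_\rho)\le2C_0\,s^{-\beta}(1-k)^p\,\mu(\{v>k\}\cap B_{\rho+s})\quad\text{whenever }\rho+s\le\Lambda R. \tag{4}
$$

**Lemma 4.** There are constants $\varepsilon_*>0$ and $\kappa_*\in(0,1)$, depending only on the data, with the following properties.

(a) If (4) holds for $0\le k\le\frac14$ and $\mu(\{v>0\}\cap2B)\le\varepsilon_*\mu(B)$, then $v\le\frac14$ a.e. on $B$.

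(b) If (4) holds for $0\le k\le1-\kappa_*$ and $\mu(\{v>0\}\cap2B)\le\frac12\mu(2B)$, then $v\le1-\kappa_*$ a.e. on $B$.

*Proof.* (a) By doubling, there are $c,\gamma>0$ such that $\mu(B(y,t))\ge c(t/R)^\gamma\mu(B)$ for $y\in2B$ and $t\le R$. Define $L$ by $L^{\beta/\gamma}=2^{p+\beta}$, and put
$$
k_j=\tfrac14(1-2^{-j}),\qquad R_j=(1+2^{-j})R,\qquad a_j=\mu(\{v>k_j\}\cap B_{R_j})/\mu(B).
$$
We prove $a_j\le\varepsilon_*L^{-j}$ by induction, which gives (a).

Assume the bound for $j$, and set $t=R(2\varepsilon_*L^{-j}/c)^{1/\gamma}$. Since $L\ge2^\gamma$, we have $\sigma t\le2^{-j-2}R$ if $\varepsilon_*$ is small. Cover $B_{R_{j+1}}$ by balls of radius $t$ centred at a $t$-net. Each lies in $B_{R_j}$ and has measure at least $2a_j\mu(B)$. Thus $(v-k_j)_+$ vanishes on at least half of each.

Sum (3) over these balls, and apply (4) with $s=2^{-j-2}R$ and $\rho=R_{j+1}+s$. This gives $2^{-jp}a_{j+1}\lesssim(2^jt/R)^\beta a_j$. By the choice of $L$, this says $a_{j+1}\le C\varepsilon_*^{\beta/\gamma}a_j$. The induction closes if $C\varepsilon_*^{\beta/\gamma}\le1/L$.

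(b) Put $\ell_i=1-2^{-i}$ and $\kappa_*=2^{-j-1}$, with $j$ to be chosen. The function
$$g=\sum_{i=0}^{j-1}2^{i+1}\big(v^{[\ell_i,\ell_{i+1}]}-\ell_i\big)$$
vanishes on $\{v\le0\}$ and equals $j$ on $\{v>\ell_j\}$. By Lemma 1(b), (E3), and (4) with $\rho=s=2\sigma R$,
$$\Gamma_g(2\sigma B)\lesssim\sum_{i<j}2^{ip}\,\Gamma_{(v-\ell_i)_+}(2\sigma B)\lesssim j\,w(B).$$
Hence (3) gives $\mu(\{v>\ell_j\}\cap2B)\le Cj^{1-p}\mu(B)$. Since $p>1$, we can fix $j$ with $Cj^{1-p}\le\varepsilon_*$. The function $2^j(v-\ell_j)$ then satisfies the hypotheses of (a), and (b) follows. ∎

**Proposition 5.** There is $\alpha\in(0,\beta]$, depending only on the data, with the following property. The function $u=u_\lambda$ has a continuous representative, and with $R=\lambda^{-1/\beta}$, every ball $B$ of radius $r$ satisfies
$$
\operatorname{osc}_Bu\lesssim(r/R)^\alpha,\qquad \Gamma_u(B)\lesssim\big((r/R)^\alpha+(r/R)^\beta\big)\,w(B).
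$$

*Proof.* Let $c-h$ and $c+h$ be the essential infimum and supremum of $u$ on $\Lambda B$.

Suppose that $\lambda(\Lambda r)^\beta\le(\kappa_*h)^{p-1}$. By Lemma 3, both functions $v=\pm(u-c)/h$ satisfy (4) on $\Lambda B$ for $0\le k\le1-\kappa_*$. Lemma 4(b) applies to one of them. If the supposition fails, then $h\lesssim(r/R)^{\beta/(p-1)}$.

In both cases the essential oscillations satisfy
$$\operatorname{osc}_Bu\le(1-\kappa_*/2)\operatorname{osc}_{\Lambda B}u+C(r/R)^{\beta/(p-1)}.$$
Since $0\le u\le1$, iteration gives the first estimate and the continuous representative. For the second estimate, apply Lemma 3 to $(u-k)_+$ with $k=\inf_{2B}u$ and $\rho=s=r$. ∎

**Lemma 6.** For each ball $B$ of radius $R$ there is a continuous $\varphi_B\in\mathcal F$ with $1_B\le\varphi_B\le1_{2B}$ and
$$
\Gamma_{\varphi_B}(B')\lesssim(r/R)^\alpha w(B')\quad\text{for all balls } B' \text{ of radius } r\le6R. \tag{5}
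$$

*Proof.* Taking maxima of boundedly many truncated functions from (Cap), choose continuous $f,\zeta\in\mathcal F$ with
$$1_{\frac54B}\le f\le1_{\frac74B},\qquad \mathcal E(f)\lesssim w(B),\qquad 1_{2B}\le\zeta\le1_{3B}.$$
Let $u=u_\lambda$ with $\lambda=AR^{-\beta}$, where $A\ge1$. By minimality, $\|f-u\|_p^p\le\mathcal E(f)/\lambda\lesssim\mu(B)/A$.

Fix $A$ so large that
$$\mu\{|f-u|>\tfrac14\}\le\varepsilon_*\,\mu\big(B(y,R/(4\Lambda))\big)\quad\text{for all } y\in3B.$$
Apply Lemma 4(a) on $B(y,R/(4\Lambda))$. For $y\in B$ use $v=1-4u/3$, and for $y\in3B\setminus2B$ use $v=(4u-1)/3$. In both cases (4) holds by the last sentence of Lemma 3.

We obtain $u\ge9/16$ on $B$ and $u\le7/16$ on $3B\setminus2B$. Set $\varphi_B=(8u-\frac72)^{[0,1]}\wedge\zeta$. By locality, $\Gamma_{\varphi_B}\le8^p\Gamma_u$. Proposition 5 now gives (5). ∎

## 4. Proof of Theorem A(1)

First let $f\in\mathcal F$ with $0\le f\le1$. We claim that
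$$
J\big(\{f=0\}\times\{f=1\}\big)\lesssim\mathcal E(f). \tag{6}
$$
For $n\in\mathbb Z$, put
$$\lambda_n=2^{\beta n},\qquad u_n=u_{\lambda_n},\qquad K_n=\mathcal E(u_n)+\lambda_n\|f-u_n\|_p^p.$$
Then $0\le K_n\le\mathcal E(f)$. Using $u_n$ as a competitor for the parameter $\lambda_{n-1}$ gives
$$(\lambda_n-\lambda_{n-1})\|f-u_n\|_p^p\le K_n-K_{n-1}.$$
This is the usual monotonicity estimate for Moreau–Yosida regularization. Summing over $n$, we obtain
$$
\sum_{n\in\mathbb Z}\lambda_n\|f-u_n\|_p^p\le\frac{\mathcal E(f)}{1-2^{-\beta}}. \tag{7}
$$

By Proposition 5, there is $c>0$ such that $|u_n(x)-u_n(y)|\le\frac12$ whenever $d(x,y)<c2^{-n}$. If also $f(x)=0$ and $f(y)=1$, then
$$1\le4^p\big(|f-u_n|^p(x)+|f-u_n|^p(y)\big).$$
By doubling, $J$ is comparable to its image under $(x,y)\mapsto(y,x)$. Moreover, both marginals of its restriction to the shell $\{c2^{-n-1}\le d(x,y)<c2^{-n}\}$ are at most $C\lambda_n\mu$. So this shell contributes at most $C\lambda_n\|f-u_n\|_p^p$ to the left side of (6). Thus (7) proves (6).

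Now let $f\in\mathcal F$ be arbitrary, and put $f_k=f^{[k\delta/2,(k+1)\delta/2]}$ for $k\in\mathbb Z$. If $|f(x)-f(y)|>\delta$, one of these intervals lies between $f(x)$ and $f(y)$. Apply (6) to $(2/\delta)f_k-k$ for $k\ge0$, and to $k+1-(2/\delta)f_k$ for $k<0$. All these functions belong to $\mathcal F$. By Lemma 1(b),
$$I_\delta(f)\lesssim\sum_k\mathcal E(f_k)\le2\,\mathcal E(f).$$

It remains to bound $W_\delta$. For any measurable $f$, Fubini's theorem gives
$$
s^p\int\theta_f(B(z,t),s)\,d\nu(z,t)\lesssim I_s(f). \tag{8}
$$
Indeed, if $x,y\in B(z,t)$, then $t>d(x,y)/2$, $z\in B(x,t)$, and
$$\mu(B(z,t))\asymp\mu(B(x,t))\gtrsim\mu(B(x,d(x,y))).$$
Also $m_f(z,t)\le\int_0^\infty\theta_f(B(z,t),s)\,ds$. Hence $m_f(z,t)>\delta$ forces $\int_{\delta/2}^\infty\theta_f(B(z,t),s)\,ds>\delta/2$. Therefore
$$W_\delta(f)\lesssim\delta^{p-1}\int_{\delta/2}^\infty s^{-p}I_s(f)\,ds\lesssim\mathcal E(f).\qquad∎$$

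## 5. The macroscopic inequality and the lower bounds

### Medians and partitions of unity

Let $B_1,B_2\subset B'$ be balls, and let $c_i$ be a median of $f$ on $B_i$. The sets $\{f\ge c_i\}$ and $\{f\le c_i\}$ each fill at least half of $B_i$. Consequently,
$$
|c_1-c_2|>s\ \Longrightarrow\ \theta_f(B',s)\ge\frac{\mu(B_1)\mu(B_2)}{4\mu(B')^2}, \tag{9}
$$
$$
\mu\{x\in B_1:|f-c_1|>s\}\le\frac{2\mu(B')^2}{\mu(B_1)}\,\theta_f(B',s). \tag{10}
$$

Given balls $B_1,B_2,\dots$ of radius $r$ centred at an $r$-net, put
$$\psi_i=\max_{k\le i}\varphi_{B_k}-\max_{k<i}\varphi_{B_k},$$
where an empty maximum is $0$. Then $0\le\psi_i\le1_{2B_i}$, and $\sum_i\psi_i=1$ on $\bigcup_iB_i$. By (1), (5) and bounded overlap,
$$\sum_i|D\psi_i|\lesssim\sum_i|D\varphi_{B_i}|,\qquad \mathcal E(\psi_i)\lesssim w(B_i).$$

### Proof of Theorem C

We may assume $N<\infty$. We may also assume that $f$ is bounded, because $\theta_{f^{[-T,T]}}$ increases to $\theta_f$ as $T\to\infty$. The implicit constants below do not depend on $\varepsilon$.

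**Step 1: good and bad balls.** Put $O=\sigma B$ and $r_n=2^{-n}R$ for $n\ge0$. Let $\{B_v\}_{v\in V_n}$ be the finitely many balls of radius $r_n$ centred at an $r_n$-net of $O$. Let $\psi_v$ be the associated partition of unity, and let $c_v$ be a median of $f$ on $B_v$. Define
$$U_n=\sum_{v\in V_n}c_v\psi_v,\qquad G_n=\sum_{v\in V_n}|D\varphi_{B_v}|.$$

Call $v\in V_n$ *bad* if $\theta_f(B(x,t),\delta)>\varepsilon$ for every $(x,t)$ in the box $B_v\times(5r_n,10r_n)$. Otherwise call it *good*. The boxes have bounded overlap and $\nu$-measure comparable to $w(B_v)$. Bad boxes lie in the set defining $N$. Hence
$$
\sum_{n\ge0}b_n\lesssim N,\qquad\text{where}\quad b_n=\sum_{v\in V_n\text{ bad}}w(B_v). \tag{11}
$$

If $v\in V_n$ is good, some ball $B'\supset4B_v$ with $\mu(B')\lesssim\mu(B_v)$ satisfies $\theta_f(B',\delta)\le\varepsilon$. For small $\varepsilon$, (9) then gives $|c_v-c_{v'}|\le\delta$ whenever $v'\in V_n\cup V_{n+1}$ and $2B_{v'}$ meets $B_v$. Thus, on $B_v\cap O$,
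$$
|U_k-c_v|\le\delta,\qquad |DU_k|\lesssim\delta G_k\qquad(k=n,n+1). \tag{12}
$$
By (10), we also have
$$
\mu\{x\in B_v:|f-c_v|>\delta\}\lesssim\varepsilon\mu(B_v). \tag{13}
$$

Let $\Omega_n$ be the union of the bad balls $B_v$ with $v\in V_n$, and let $\Omega_n^*$ be the union of their triples. Let $\chi_n$ be the maximum of their cutoffs $\varphi_{B_v}$. Then $\chi_n=1$ on $\Omega_n$, $\chi_n=0$ near every point outside $\Omega_n^*$, and $|D\chi_n|\le G_n$. Every point of $O\setminus\Omega_n$ lies in a good ball of generation $n$.

For a large integer $H$, define
$$
u=U_0+\sum_{n=0}^{H-1}\chi_n\,(U_{n+1}-U_n)\in\mathcal F.
$$

**Step 2: telescoping.** Put $g_n=G_n+G_{n+1}$. We claim that, $\mathfrak m$-a.e. on $O$,
$$
|Du|\lesssim\delta G_0+\delta\sum_{n<H}1_{\Omega_n^*}\,g_n+\|f\|_\infty1_{\Omega_{H-1}^*}\,g_{H-1}. \tag{14}
$$
Fix $x\in O$. Let $S=\{n<H:x\in\Omega_n\}$ and $S^*=\{n<H:x\in\Omega_n^*\}$. Choose an open neighbourhood of $x$ in $O$ such that, for $n<H$:

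- $\chi_n=1$ on it if $n\in S$, and $\chi_n=0$ on it if $n\notin S^*$;
- it lies in $\Omega_n^*$ if $n\in S^*$;
- it lies in a good ball of generation $n$ if $n\notin S$.

On this neighbourhood,
$$
u=\Big[U_0+\sum_{n\in S}(U_{n+1}-U_n)\Big]+\sum_{n\in S^*\setminus S}\chi_n(U_{n+1}-U_n).
$$
By (2) and (12), the $n$th term of the last sum has gradient at most $C\delta g_n$. The bracket telescopes to a sum of terms $\pm U_n$, of three kinds.

- $U_0$ survives only if $0\notin S$. Then $|DU_0|\lesssim\delta G_0$ by (12).
- For $0<n<H$, $U_n$ survives only if exactly one of $n-1,n$ belongs to $S$. Call that index $k$. Applying (12) at the other index gives $|DU_n|\lesssim\delta G_n\le\delta g_k$.
- $U_H$ survives only if $H-1\in S$. Here we use $|DU_H|\lesssim\|f\|_\infty G_H$.

Countably many such neighbourhoods cover $O$. This proves (14).

**Step 3: the energy of $u$.** For $n\le k$, apply (5) on the triple of each bad ball of generation $k$. This gives
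$$\int_{\Omega_k^*}g_n^p\,d\mathfrak m\lesssim2^{-\alpha(k-n)}b_k.$$
At each point, consider the largest $k<H$ for which the point lies in $\Omega_k^*$. Minkowski's inequality and (11) then give
$$
\int\Big(\sum_{n<H}1_{\Omega_n^*}g_n\Big)^pd\mathfrak m\le\sum_{k<H}\int_{\Omega_k^*}\Big(\sum_{n\le k}g_n\Big)^pd\mathfrak m\lesssim\sum_kb_k\Big(\sum_{n\le k}2^{-\alpha(k-n)/p}\Big)^p\lesssim N.
$$
Also $\int G_0^p\,d\mathfrak m\lesssim w(B)$. The last term of (14) contributes at most $C\|f\|_\infty^pb_{H-1}$, which tends to zero by (11). For all large $H$, therefore,
$$
\Gamma_u(\sigma B)\lesssim\delta^p\,(w(B)+N). \tag{15}
$$

**Step 4: $u$ is close to $f$.** Put $A=(1+N/w(B))^{1/p}$. Let $M\ge1$ be the least integer with $2^{-\beta M}N\le\varepsilon w(B)$. Since $M$ grows only logarithmically in $N/w(B)$, we have $M\le C_\varepsilon A$. Fix $H>M$ for which (15) holds.

The set $E=\bigcup_{n\ge M}\Omega_n^*$ satisfies
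$$\mu(E)\lesssim\sum_{n\ge M}r_n^\beta b_n\lesssim r_M^\beta N\le\varepsilon\mu(B).$$
On $B\setminus E$ we have
$$u-U_M=-\sum_{n<M}(1-\chi_n)(U_{n+1}-U_n).$$
Each summand has absolute value at most $2\delta$ by (12). By (12) and (13) at generation $M$, we also have $|f-U_M|\le2\delta$ on $B\setminus E$, outside a set of measure at most $C\varepsilon\mu(B)$.

Finally, (PI), (15) and Chebyshev's inequality give $|u-u_B|\le C\varepsilon^{-1/p}\delta A$ on $B$, outside a set of measure at most $\varepsilon\mu(B)$.

Altogether, $|f-u_B|\le C'_\varepsilon\delta A$ on $B$ outside a set of measure at most $C_1\varepsilon\mu(B)$, where $C_1$ is independent of $\varepsilon$. Hence $\theta_f(B,2C'_\varepsilon\delta A)\le2C_1\varepsilon$. Taking $\varepsilon\le\eta/(2C_1)$ completes the proof. ∎

### Proof of Theorem A(2)

For $r>0$, let $B_i=B(y_i,r)$, where $\{y_i\}$ is an $r$-net of $X$. Let $c_i$ be a median of $f$ on $B_i$. By (9) and doubling, we can fix $\eta$, depending only on the data, such that
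$$
|c_i-c_k|\le\omega_\eta(f,4B_i)\quad\text{whenever } 2B_k\cap B_i\ne\emptyset. \tag{16}
$$
Let $\varepsilon$ be given by Theorem C for this $\eta$.

Let $L$ be either of the two lower limits in the statement, and assume $L<\infty$. Pass to a subsequence along which it is a limit and $f_j\to f$ a.e. Put $\delta_j'=\delta_j$ in the case of $I$, and $\delta_j'=2\delta_j/\varepsilon$ in the case of $W$. Then
$$
\limsup_j\,(\delta_j')^p\,\nu\{(x,t):\theta_{f_j}(B(x,t),\delta_j')>\varepsilon\}\lesssim L.
$$
For $I$ this follows from (8). For $W$ it follows from $\theta_{f_j}(B(x,t),s)\le2m_{f_j}(x,t)/s$.

Fatou's lemma gives $\theta_f(B,s)\le\liminf_j\theta_{f_j}(B,s)$, and hence $\omega_\eta(f,B)\le\liminf_j\omega_\eta(f_j,B)$. Apply Theorem C to $f_j$ and $\delta_j'$ on finitely many of the balls $4B_i$. Sum using bounded overlap, let $j\to\infty$, and then exhaust the index set. We obtain
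$$
\sum_iw(B_i)\,\omega_\eta(f,4B_i)^p\lesssim L. \tag{17}
$$

Put $U^{(r)}=\sum_ic_i\psi_i$. For every $a\in\mathbb R$, the median satisfies
$$
|c_i-a|^p\mu(B_i)\le2\int_{B_i}|f-a|^p\,d\mu. \tag{18}
$$
With $a=0$, this shows that the partial sums converge in $L^p$ and have energies at most $Cr^{-\beta}\|f\|_p^p$. So $U^{(r)}\in\mathcal F$ by (E5).

On $B_i$ we have $U^{(r)}-c_i=\sum_k(c_k-c_i)\psi_k$. By locality, (16) and (17), it follows that $\mathcal E(U^{(r)})\lesssim L$.

For $g\in C_c(X)$, use (18) with $a=g(y_i)$. As $r\to0$,
$$
\|U^{(r)}-f\|_p^p\le\sum_i\int_{2B_i}|f-c_i|^p\,d\mu\lesssim\sum_i\int_{2B_i}|f-g(y_i)|^p\,d\mu\lesssim\|f-g\|_p^p+o(1).
$$
Thus $U^{(r)}\to f$ in $L^p$. By (E5), $f\in\mathcal F$ and $\mathcal E(f)\lesssim L$. ∎

## 6. Proof of Theorem B

Normalize $\operatorname{diam}X=1$. Constants may now also depend on the Ahlfors regularity constant and on the exponent $s>1$.

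We recall the definition from [BS]. The vertices of level $n\ge1$ are the balls $B_v$ of radius $2^{1-n}$ centred at a $2^{-n}$-net of $X$. The single vertex of level $0$ is $X$. Two distinct vertices are joined if their balls meet and their levels differ by at most one. For $f\in L^1$ and an edge $e=vv'$, put $|df(e)|=|f_{B_v}-f_{B_{v'}}|$. Then
$$\|f\|_{\dot A^s}=\|df\|_{\ell^{s,\infty}}.$$

We first verify that
$$
\|f\|_{\dot A^s}\asymp\|m_f\|_{L^{s,\infty}(\nu)}. \tag{19}
$$
To a vertex $v$ of level $n$, associate the box $B_v\times(2^{4-n},2^{5-n})$. By Ahlfors $\beta$-regularity, these boxes have $\nu$-measure comparable to $1$. They have bounded overlap.

For $(x,t)$ in the box, $B(x,t)$ contains $B_v$ and its neighbours, and all these balls have comparable measure. Hence $|df(e)|\lesssim m_f(x,t)$ for each edge $e$ at $v$. The graph has bounded degree, so this proves "$\lesssim$" in (19).

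Conversely, let $a(v)=\sum_{e\ni v}|df(e)|$. For $v$ of level $n$, put
$$
\mathcal Ma(v)=\sum_{\substack{\operatorname{level}(v')\ge n\\ B_{v'}\cap B_v\ne\emptyset}}\frac{\mu(B_{v'})}{\mu(B_v)}\,a(v').
$$
By [BS, Lemma 4.3], $\|\mathcal Ma\|_{\ell^{s,\infty}}\lesssim\|a\|_{\ell^{s,\infty}}$. Telescoping along vertices whose balls contain a given Lebesgue point, and then integrating, gives
$$\frac1{\mu(B_v)}\int_{B_v}|f-f_{B_v}|\,d\mu\le\mathcal Ma(v).$$

If $2^{-n-1}<t\le2^{-n}$ with $n\ge1$, assign $(x,t)$ to a vertex $v$ of level $n$ with $B(x,t)\subset B_v$. If $t>1/2$, assign it to the vertex $X$. Then $m_f(x,t)\lesssim\mathcal Ma(v)$, and each vertex receives a set of bounded $\nu$-measure. This proves (19).

Theorem A(1) and (19) show that $\mathcal F\subset\dot A^p$, with $\|f\|_{\dot A^p}^p\lesssim\mathcal E(f)$.

Conversely, let $f\in\dot A^p$ and put $f_T=f^{[-T,T]}$. Since $m_{f_T}\le2m_f$, Theorem A(2) and (19) give
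$$\mathcal E(f_T)\lesssim\|f\|_{\dot A^p}^p.$$
The means of the $f_T$ are bounded, so (PI) on $X$ and Fatou's lemma give $f\in L^p$. Then $f_T\to f$ in $L^p$. By (E5), $f\in\mathcal F$ and $\mathcal E(f)\lesssim\|f\|_{\dot A^p}^p$.

Finally, let $f\in\dot A^s$ with $1<s<p$. By (19), $W_\delta(f_T)=O(\delta^{p-s})$ as $\delta\to0$. Theorem A(2) gives $\mathcal E(f_T)=0$. By (PI), every $f_T$ is constant, and hence so is $f$. ∎
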